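# On polynomials orthogonal to a sparse set of powers of a given polynomial on a segment

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P(z)$ be a complex polynomial of degree $n\ge 1$, and let $a\ne b$ be complex numbers. For a polynomial $q(z)$ with primitive $Q(z)$ put
$$m_k=\int_a^bP^k(z)q(z)\,dz,\qquad Z=\{k\in\mathbb N: m_k=0\},\tag{1}$$
where $\mathbb N=\{0,1,2,\dots\}$. The polynomial moment problem, posed by Briskin, Françoise and Yomdin in connection with the center problem for the Abel equation, asks when $Z=\mathbb N$. Our subject is a wider question: *what can the set $Z$ be, and which polynomials are orthogonal to many, but not necessarily all, powers of $P$?*

Two constructions produce vanishing moments. The polynomial $Q$ is called *reducible* if
$$P=\tilde P(W),\qquad Q=\tilde Q(W),\qquad W(a)=W(b)$$
for some polynomials $\tilde P,\tilde Q,W$. A change of variable then gives $Z=\mathbb N$.

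For integers $e\ge2$ and $r$, call $Q$ *twisted of type $(e,r)$* if
$$P=W^sR(W^e),\qquad Q=W^tS(W^e),\qquad W(b)=\zeta W(a)\ne0.\tag{2}$$
Here $R,S,W$ are polynomials, $\zeta$ is a primitive $e$-th root of unity, and the integers $s,t\ge0$ satisfy $\gcd(s,e)=1$ and $e\mid sr+t$. For $k\equiv r\pmod e$ the form $P^kdQ$ is then the differential of a polynomial in $W^e$, so $m_k=0$. Twisted polynomials with different $W$ can be added. For instance, all odd moments vanish for
$$P=T_{15},\qquad Q=T_3+T_5,\qquad a=\cos(\pi/15),\qquad b=\cos(4\pi/15),$$
where $T_j$ are the Chebyshev polynomials. This choice of $a,b$ comes from case 4 of [12, Theorem 1.2].

Pakovich [11] gave a criterion for $Z=\mathbb N$ in terms of the branches of $Q(P^{-1})$, and solved the problem for $n<10$. The general solution is due to Pakovich and Muzychuk [13]: *$Z=\mathbb N$ if and only if $Q$ is, up to an additive constant, a sum of reducible polynomials.* Three summands suffice [12]. Batenkov and Binyamini [3] showed that the first non-zero moment, if there is one, has index at most $2+\deg q+3(n-1)^2$. All these results concern consecutive moments.

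The sequence $m_k$ is *holonomic*: for large $k$ it satisfies a non-trivial linear recurrence with polynomial coefficients. By a theorem of Bézivin [5] and Methfessel [10], the zero set of such a sequence is a finite union of arithmetic progressions together with a set of density zero. Rubel asked whether the latter set can be taken finite; see [4] for the history and a special case. The density theorem gives no information when the moments vanish, say, at the squares or at the primes.

Call a set $A\subset\mathbb N$ *thin* if for every $\varepsilon>0$ there is $C$ such that
$$|A\cap[M,M+N]|\le CN^\varepsilon\qquad\text{for all } M\ge0,\ N\ge1 .$$
Our main result, Theorem 5.1, is the following.

*The set $Z$ is thin, or equals $\mathbb N$, or is the union of a thin set and a single residue class $r \bmod e$ with $e\ge2$. In the last case $Q$ is, up to a constant, a sum of reducible polynomials and twisted polynomials of type $(e,r)$.*

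In particular, the conclusion of the Pakovich–Muzychuk theorem holds as soon as $m_k=0$ for all large squares $k$, or for all large $p$-th powers with any fixed $p$. If $P(a)=P(b)\neq0$, any non-thin set of indices is enough. The theorem of [13] is used in the proof. We do not decide whether the thin sets above are always finite.

In the second section we find an asymptotic expansion of $m_k$, integrating along the preimage of a star as in [11]. In the third section we replace "density zero" by "thin" for a class of holonomic sequences with such expansions. The proof uses the determinant method of Bombieri–Pila [7] and Pila–Wilkie [14] over Robinson's field of asymptotic numbers [9]. The idea of combining this method with rigid analytic Noether normalization is due to Binyamini and Kato [6]. We also recall, without being able to give a precise reference, an announcement by Kadets, Mangoubi and Weller Weiser of a subpolynomial bound for the number of Legendre polynomials vanishing at a given point.

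In the fourth section we describe the polynomials whose moments vanish on an arithmetic progression. The fifth section contains the main theorem and its corollaries.

## 2. Asymptotic expansion of the moments

### 2.1. Integration along a tree

Let $c_1,\dots,c_l$ be distinct complex numbers of the same modulus $\rho>0$, and let $f_j\in\mathbb C((t^{-1/\nu}))$ be formal series. We write
$$m_k\sim\sum_{j=1}^lc_j^kf_j(k)\tag{3}$$
if, for every $L$, the two sides differ by $O(\rho^kk^{-L})$ once the terms of the $f_j$ with exponents $\le -L$ are discarded.

Let $\Sigma$ be the set of non-zero numbers among $P(a)$, $P(b)$ and the finite critical values of $P$. It is not empty, since otherwise $P$ would have only one root and both $a$ and $b$ would equal it.

**Lemma 2.1.** *If the moments (1) do not all vanish, then (3) holds with $l\ge1$, $c_j\in\Sigma$ and all $f_j\ne0$.*

*Proof.* Let $\Omega$ be the union of the segments $[0,c]$, $c\in\Sigma$. The polynomial $P$ is an unramified covering over the punctured disk $\mathbb C\setminus\Omega$ and has a single pole. Hence the complement of the graph $P^{-1}(\Omega)$ in the sphere is a disk, and this graph is connected. We integrate along a path in it from $a$ to $b$.

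The points of $\Sigma\cup\{0\}$ cut $\Omega$ into segments $\gamma_c$, $c\in\Sigma$, where $\gamma_c$ is directed towards its outer end $c$. The substitution $y=P(z)$ gives
$$m_k=\sum_{c\in\Sigma}\int_{\gamma_c}y^k\,d\varphi_c(y),$$
where $\varphi_c$ is an integer combination of branches of $Q(P^{-1})$. In particular $\varphi_c$ has bounded variation on $\gamma_c$.

For small $s\ge0$ there is a convergent expansion $\varphi_c(c\exp(-s))=\sum_{i\ge0}\alpha_{c,i}s^{i/\nu}$ with $\nu=n!$. By Watson's lemma,
$$\int_{\gamma_c}y^k\,d\varphi_c(y)\sim-c^k\sum_{i\ge1}\alpha_{c,i}\,\Gamma(1+i/\nu)\,k^{-i/\nu}.$$
The series on the right is zero only if $\varphi_c$ is constant. Since some moment is non-zero, some $\varphi_c$ is non-constant. Among the $c$ with non-constant $\varphi_c$, take for $c_1,\dots,c_l$ those of largest modulus. The other integrals are exponentially smaller than $\rho^k$. $\square$

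### 2.2. Recurrence for the moments

The following fact is well known.

**Lemma 2.2.** *The sequence (1) is holonomic.*

*Proof.* For $i\ge0$ we have $(z^iP^{k+1})'=P^kG_i$, where $G_i=iz^{i-1}P+(k+1)z^iP'$. As a polynomial in $z$ over $\mathbb C(k)$, $G_i$ has degree $n+i-1$. So every polynomial $P^hq$ is a $\mathbb C(k)$-linear combination of the $G_i$ and of $1,z,\dots,z^{n-2}$.

Thus, for large $k$, each of the $n+2$ sequences $m_k,\dots,m_{k+n+1}$ is a $\mathbb C(k)$-linear combination of the $n+1$ sequences $P(a)^k$, $P(b)^k$ and $\int_a^bP^kz^idz$, $0\le i\le n-2$. They are therefore linearly dependent. $\square$

## 3. Zeros of holonomic sequences

### 3.1. Lemma about integer points on analytic sets

Let $K$ be an algebraically closed field of characteristic zero, complete with respect to a non-trivial real valuation $v$. Let $\mathbb T=K\langle X_0,\dots,X_l\rangle$ be the Tate algebra of series converging on the polydisk $v(X_i)\ge0$. For $G\in\mathbb T$, let $v(G)$ be the least valuation of a coefficient of $G$. We use these standard facts [8, Chapters 5–7].

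- The ring $\mathbb T$ is Noetherian and Jacobson, and its ideals are closed. Its maximal ideals correspond to the points $p$ of the polydisk, and its completion at $p$ is $K[[X-p]]$.
- If $\dim\mathbb T/J=d'$, there are $Y_1,\dots,Y_{d'}\in\mathbb T$ with $v(Y_i)\ge0$ such that $\mathbb T/J$ is a finite module over $K\langle Y_1,\dots,Y_{d'}\rangle$ (Noether normalization).
- If $J$ is prime, all maximal ideals of $\mathbb T/J$ have the same height.

Let $\Lambda\subset K$ be a subring such that $v\le0$ on $\Lambda\setminus\{0\}$.

**Lemma 3.1.** *Let $\delta>0$, and let $\mathcal A\subset K^{l+1}$ lie in the polydisk $v(X_i)\ge\delta$. Suppose that some system of affine coordinates $\xi_0,\dots,\xi_l$ takes values in $\Lambda$ on $\mathcal A$, and that the Zariski closure $V$ of $\mathcal A$ is irreducible of dimension $d\ge1$. Let $V_0$ be a non-empty Zariski open set of smooth points of $V$. Then there is $p\in V_0$, with all $v(p_i)\ge0$, such that every $F\in\mathbb T$ vanishing on $\mathcal A$ vanishes on the formal germ of $V$ at $p$.*

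*Proof.* Let $J\subset\mathbb T$ be the ideal of series vanishing on $\mathcal A$, and let $d'=\dim\mathbb T/J$. We first prove that $d'\ge d$.

Take $Y_1,\dots,Y_{d'}$ as above. After subtracting their constant terms, their values on $\mathcal A$ have valuation at least $\delta$. Let $E_1,\dots,E_B\in\mathbb T$, with $v(E_i)\ge0$, generate $\mathbb T/J$ over $K\langle Y\rangle$. By the open mapping theorem there is $C>0$ such that every $G\in\mathbb T$ can be written as
$$G\equiv\sum_{\alpha,i}g_{\alpha,i}Y^\alpha E_i\pmod J,\qquad g_{\alpha,i}\in K,\quad v(g_{\alpha,i})\ge v(G)-C.\tag{4}$$
Increase $C$ so that also $v(\xi_i)\ge-C$ for all $i$.

Some $d$ of the $\xi_i$ are algebraically independent on $V$. Consider the $\mu=\binom{D+d}{d}$ monomials of degree at most $D$ in them. Since $\mathcal A$ is dense in $V$, their values at suitable $\mu$ points of $\mathcal A$ form a matrix with determinant $\Delta\ne0$. As $\Delta\in\Lambda$, we have $v(\Delta)\le0$.

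Expand the monomials by (4), and expand $\Delta$ by multilinearity. Each non-zero term is a product of $\mu$ coefficients of valuation at least $-C(D+1)$ and a determinant of values of $\mu$ functions $Y^\alpha E_i$ with distinct pairs $(\alpha,i)$.

Put $L=\lceil3C(D+1)/\delta\rceil$. At most $BL^{d'}$ pairs have $|\alpha|<L$. If $d'<d$, this number is less than $\mu/2$ for large $D$, and then
$$v(\Delta)\ge\mu\bigl(\delta L/2-C(D+1)\bigr)>0 .$$
This contradiction proves that $d'\ge d$.

Let $I$ and $I_1$ be the ideals of $V$ and $V\setminus V_0$ in $K[X]$. Comparing completed local rings gives $\dim\mathbb T/I_1\mathbb T<d$. Hence a prime $\mathfrak q\supset J$ with $\dim\mathbb T/\mathfrak q=d'$ does not contain $I_1$. Some maximal ideal then contains $\mathfrak q$ but not $I_1$. Since $I\subset J$, the corresponding point $p$ lies in $V_0$.

The ring $K[[X-p]]/(J)$ has dimension at least $d$. It is a quotient of $K[[X-p]]/(I)$, which is a domain of dimension $d$ because $p$ is a smooth point. So the two rings coincide, which is the assertion. $\square$

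### 3.2. Lemma about exponentials of algebraic functions

The Puiseux field $\mathcal P=\bigcup_\nu K((t^{-1/\nu}))$ is algebraically closed. It carries the derivation $d/dt$ and the shift $\sigma:t\mapsto t+1$, and these commute.

Let $\mathcal K$ be the set of $f\in\mathcal P$ for which $K(f,\sigma f,\sigma^2f,\dots)$ has finite transcendence degree over $K$. It is an algebraically closed subfield of $\mathcal P$. It contains $K(t)$ and all solutions in $\mathcal P$ of non-trivial linear difference equations over $K(t)$. It is also closed under differentiation: if all $\sigma^hf$ are algebraic over $K(y_1,\dots,y_s)$, then all $\sigma^hf'$ are algebraic over $K(y_1,\dots,y_s,y_1',\dots,y_s')$.

We need Ax's theorem [1, Theorem 3]. *In a differential field of characteristic zero with field of constants $K$, let $z_i'=y_i'z_i$ and $z_i\ne0$ for $1\le i\le H$. If the $y_i$ are linearly independent over $\mathbb Q$ modulo $K$, then the $y_i,z_i$ generate a field of transcendence degree at least $H+1$ over $K$.*

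**Lemma 3.2.** *Let $\mathcal F$ be a differential field with $K(u)\subset\mathcal F\subset K((u))$ which admits a differential $K$-embedding into $\mathcal K$. Let $\eta_1,\dots,\eta_l\in uK[[u]]$ be distinct and algebraic over $K(u)$. Then $\exp\eta_1,\dots,\exp\eta_l$ are linearly independent over $\mathcal F$.*

*Proof.* The embedding extends to the algebraic extension $\mathcal F(\eta_1,\dots,\eta_l)$ and remains differential. So we may assume that $\eta_j\in\mathcal F$.

Suppose that $\sum A_j\exp\eta_j=0$ is a non-trivial relation with the fewest non-zero terms. It has at least two terms. Differentiating and using minimality, we see that $A_j'/A_j+\eta_j'$ is the same for all its terms. Hence $E=A_j/A_i$ satisfies $E'=(\eta_i-\eta_j)'E$ for some $i\ne j$. Applying the embedding, we obtain $E,\eta\in\mathcal K$ with
$$E'=\eta'E,\qquad E\ne0,\qquad\eta\notin K.$$

The series $E'/E$ contains only exponents $\le-1$. So, after subtracting a constant, $\eta$ is a non-zero series with only negative exponents.

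Let $\lambda_0,\dots,\lambda_{H-1}$ be rational numbers, not all zero, and let $i\ge0$ be least with $\sum_h\lambda_hh^i\ne0$. By Taylor's formula, the leading term of $\sum_h\lambda_h\sigma^h\eta$ is a non-zero multiple of the leading term of $\eta^{(i)}$. In particular this sum is not constant.

Ax's theorem therefore applies to $\sigma^h\eta$ and $\sigma^hE$, $0\le h<H$, for every $H$. This contradicts $\eta,E\in\mathcal K$. $\square$

### 3.3. Counting the zeros

Write $\|x\|$ for the distance from $x$ to the nearest integer. Baker's bound for linear forms in logarithms [2, Theorem 3.1] has the following consequence. *If $\theta$ is real and irrational and $\exp(2\pi\mathrm i\theta)$ is algebraic, there is $C$ such that*
$$\|h\theta\|\ge(2|h|)^{-C}\qquad\text{for all integers }h\ne0.\tag{5}$$

**Theorem 3.1.** *Let $(m_k)$ be any holonomic sequence with an expansion (3) in which $l\ge1$ and all $f_j\ne0$. Suppose that the $c_j$ are algebraic and that no ratio $c_i/c_j$, $i\ne j$, is a root of unity. Then $Z=\{k:m_k=0\}$ is thin.*

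*Proof.* **Step 1: the series $f_j$.** Substituting (3) into a recurrence $\sum_hp_h(k)m_{k+h}=0$ gives
$$0\sim\sum_jc_j^k\hat f_j(k),\qquad \hat f_j=\sum_hc_j^hp_h\,\sigma^hf_j .$$
If the $\hat f_j$ were not all zero, the highest power of $t$ occurring in them would give $\sum_j\lambda_j(c_j/\rho)^k\to0$ with constants $\lambda_j$ not all zero. This is impossible, by the Vandermonde determinant applied to $l$ consecutive values of $k$. So each $f_j$ satisfies a non-trivial linear difference equation over $\mathbb C(t)$.

Put $x=t^{-1/\nu}$. Multiply all the $f_j$ by one power of $x$ so as to obtain non-zero series $g_j\in\mathbb C[[x]]$ with some $g_j(0)\ne0$. Write $c_j=\rho\exp(2\pi\mathrm i\theta_j)$, and let $g_j^{[L]}$ be the part of $g_j$ of degree less than $L$. For every $L$,
$$\sum_j\exp(2\pi\mathrm ik\theta_j)\,g_j^{[L]}(k^{-1/\nu})=O(k^{-L/\nu}),\qquad k\in Z.\tag{6}$$

**Step 2: clusters.** Fix $0<\delta<1/2$. For $N\ge2$, call $A\subset Z\cap[N,\infty)$ an *$N$-cluster* if
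$$|k-k'|\le N^{1-2\delta},\qquad\|(k-k')\theta_j\|\le N^{-2\delta}$$
for all $k,k'\in A$ and all $j$. It suffices to bound the size of an $N$-cluster by a number depending only on the sequence and on $\delta$.

Indeed, for $M\ge N$ the set $Z\cap[M,M+N]$ splits into $O(N^{2\delta(l+1)})$ clusters, and so has $O(N^{2\delta(l+1)})$ elements. For $M<N$ the same estimate follows by covering $[2,2N]$ by dyadic intervals. Since $\delta$ is arbitrary, $Z$ is then thin.

Suppose therefore that there are $N_\alpha$-clusters $A_\alpha$, $\alpha=1,2,\dots$, with $|A_\alpha|\to\infty$. Then $N_\alpha\to\infty$.

**Step 3: a valued field.** Fix a non-principal ultrafilter $\mathcal U$ on the indices $\alpha$. For a complex sequence $z=(z_\alpha)$ put
$$v(z)=-\lim_{\mathcal U}\frac{\log|z_\alpha|}{\log N_\alpha}\in[-\infty,+\infty].$$
The sequences with $v>-\infty$, modulo those with $v=+\infty$, form a field with valuation $v$. Let $K$ be the completion of its algebraic closure. We perform operations on sequences termwise, and denote a sequence and its class by the same letter.

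The valuation is trivial on $\mathbb C$, and $v(N)=-1$ for $N=(N_\alpha)$. The classes of integer sequences form a ring $\Lambda$ with $v\le0$ on $\Lambda\setminus\{0\}$. If $\psi$ is holomorphic near $0$ and $v(z)>0$, then the class of $\psi(z)$ is the sum in $K$ of the Taylor series of $\psi$ evaluated at $z$. This follows from Taylor's formula with remainder.

Fix a sequence $k_0\in\prod A_\alpha$. For $k\in\prod A_\alpha$ let $\xi_0=k-k_0$, and let $\xi_j$ be the nearest integer to $\theta_j\xi_0$. Put
$$X_0=N^{\delta-1}\xi_0,\qquad X_j=N^\delta(\theta_j\xi_0-\xi_j),\quad1\le j\le l.\tag{7}$$
Let $\mathcal A\subset K^{l+1}$ be the set of all points $X$ so obtained. It lies in the polydisk $v(X_i)\ge\delta$. By (7), the $\xi_i$ are affine coordinates with values in $\Lambda$ on $\mathcal A$.

Sequences $k,k'$ which agree $\mathcal U$-almost everywhere give the same point. Otherwise they give different values of $X_0$. By (5) with $\theta=\theta_i-\theta_j$ and $0<|k-k'|\le N$, they also give different values of $X_i-X_j$. Hence $\mathcal A$ is infinite, and each of the linear forms
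$$X_0,\qquad X_i-X_j\quad(1\le i<j\le l)\tag{8}$$
is injective on $\mathcal A$.

Let $x_0$, $\kappa$, $\beta_j$ be the classes of $k_0^{-1/\nu}$, $N^{1-\delta}/k_0$, $\exp(2\pi\mathrm ik_0\theta_j)$. Then $v(x_0)\ge1/\nu$, $v(\kappa)\ge\delta$ and $v(\beta_j)=0$. It may happen that $x_0=0$. The series
$$F(X)=\sum_{j=1}^l\beta_j\,g_j\bigl(x_0(1+\kappa X_0)^{-1/\nu}\bigr)\exp\bigl(2\pi\mathrm iN^{-\delta}X_j\bigr)$$
belongs to $\mathbb T$. At the point of $\mathcal A$ given by $k$, its value is the limit, as $L\to\infty$, of the classes of the left side of (6). These classes have valuation at least $L/\nu$. So $F$ vanishes on $\mathcal A$.

**Step 4: restriction to a curve.** Let $V$ be an irreducible component of positive dimension of the Zariski closure of $\mathcal A$. Then $\mathcal A\cap V$ is dense in $V$, so the forms (8) are non-constant on $V$. Let $V_0$ be the non-empty open set of smooth points at which none of their differentials vanishes on the tangent space. By Lemma 3.1, applied to $\mathcal A\cap V$, the series $F$ vanishes on the formal germ of $V$ at some $p\in V_0$.

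Choose a tangent vector to $V$ at $p$ on which all the forms (8) are non-zero. Cutting $V$ by a transversal affine subspace, we obtain an algebraic curve in $V$ which is smooth at $p$ and tangent to this vector. The function $u=N^{1-\delta}(X_0-p_0)$ is a local parameter on it. Along the curve,
$$\eta_j=2\pi\mathrm iN^{-\delta}(X_j-p_j)\in uK[[u]]$$
are distinct series, algebraic over $K(u)$. The vanishing of $F$ becomes
$$\sum_j\tilde\beta_j\,g_j(x(u))\exp\eta_j=0,\tag{9}$$
where $\tilde\beta_j\in K^*$ and $x(u)=x_0(1+\kappa X_0)^{-1/\nu}$.

If $x_0=0$, the coefficients in (9) are the constants $\tilde\beta_jg_j(0)$, which are not all zero. This contradicts Lemma 3.2 for $\mathcal F=K(u)$.

Let $x_0\ne0$. Then $k_0$ defines an element of $K$, and $x(u)^{-\nu}=k_1+u$ with $k_1=k_0+N^{1-\delta}p_0$. Let $\mathcal B\subset K[[x]]\subset\mathcal P$ be the ring of series with bounded coefficients. Since $v(x(0))>0$, Taylor expansion at $x(0)$ defines a homomorphism
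$$\iota:\mathcal B\to K[[u]],\qquad g\mapsto g(x(u)).$$
It is injective, because a non-zero convergent series has only zeros of finite order and $x(u)$ is non-constant. It takes $d/dt$ to $d/du$, because $x(u)$ and $t^{-1/\nu}$ both satisfy $x'=-x^{\nu+1}/\nu$.

Extend $\iota$ to the field of fractions, and put $\mathcal F=\iota(\mathcal K\cap\operatorname{Frac}\mathcal B)$. This differential field embeds into $\mathcal K$ by $\iota^{-1}$. It contains $K(u)$, since $\iota(t)=k_1+u$. By Step 1 it contains the non-zero elements $g_j(x(u))$. So (9) again contradicts Lemma 3.2. $\square$

### 3.4. Application to the moments

We return to the moments (1), with arbitrary complex $P,q,a,b$.

**Theorem 3.2.** *There is $d\ge1$ such that each residue class modulo $d$ in $\mathbb N$ either lies in $Z$ or meets $Z$ in a thin set.*

*Proof.* Let $d$ be a common multiple of the orders of those ratios of elements of $\Sigma$ which are roots of unity. For $0\le r<d$, the numbers $m_{dk+r}$ are the moments of the pair $P^d$, $P^rq$, whose set $\Sigma$ is $\{c^d:c\in\Sigma\}$. So it suffices to prove the following: if no ratio of distinct elements of $\Sigma$ is a root of unity, and some $m_{k_1}\ne0$, then $Z$ is thin.

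If the elements of $\Sigma$ are algebraic, this follows from Lemmas 2.1, 2.2 and Theorem 3.1. The general case reduces to this one by specialization.

Let $\mathcal R$ be the $\mathbb Q$-algebra generated by $a$, $b$, the coefficients of $P$ and $q$, and the critical points of $P$. It contains $\Sigma$ and all $m_k$. By Noether normalization, it is generated as a module over a polynomial ring $\mathbb Q[t_1,\dots,t_s]$ by finitely many elements, say $B$ of them. Let $D$ be a common multiple of the orders of all roots of unity of degree at most $B$.

Let $G\ne0$ be the product of $m_{k_1}$, the leading coefficient of $P$, all $c\in\Sigma$, and all differences $c^D-\tilde c^{D}$ for distinct $c,\tilde c\in\Sigma$. By integrality, $G$ divides a non-zero element of $\mathbb Q[t_1,\dots,t_s]$. Choose a rational point at which this element does not vanish. Evaluation at this point extends to a homomorphism $\chi:\mathcal R\to\overline{\mathbb Q}$ with $\chi(G)\ne0$, whose image has degree at most $B$.

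The specialized data have moments $\chi(m_k)$, not all zero. Their set $\Sigma$ is $\chi(\Sigma)$, and by the choice of $D$ no ratio of its distinct elements is a root of unity. So $\{k:\chi(m_k)=0\}$ is thin, and it contains $Z$. $\square$

## 4. Moments vanishing on an arithmetic progression

### 4.1. Expansions at infinity

Following [11], we use expansions at infinity. Fix a root $w=P^{1/n}\in\mathbb C((1/z))$. Then $\mathbb C((1/z))=\mathbb C((1/w))$. The *support* of a series is the set of exponents of $w$ occurring in it. For a polynomial in $z$, the largest element of the support is the degree. The operator
$$\pi_{h,j}G=\frac1h\sum_{\omega^h=1}\omega^{-j}\,G|_{w\mapsto\omega w}$$
retains exactly the terms with exponents congruent to $j$ modulo $h$.

Call $h\ge1$ *admissible* if some polynomial $W_h$ of degree $h$ has support in $h\mathbb Z$. If $P^d=A(W)$ for polynomials $A,W$ and some $d\ge1$, then $h=\deg W$ is admissible with $W_h=W$. Indeed, $w^h=A(W)^{1/\deg A}$ is a Laurent series in $1/W$ with a simple pole, and inverting it gives $W\in\mathbb C((w^{-h}))$.

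**Lemma 4.1.** *Let $h$ be admissible, $g=\gcd(h,n)$ and $e=e(h)=h/g$.*

*(a) A polynomial has support in $h\mathbb Z$ if and only if it belongs to $\mathbb C[W_h]$.*

*(b) If $g\mid j$, then $\pi_{h,j}$ takes polynomials to polynomials.*

*(c) There is a polynomial $U$ of degree $g$ with support in $g+h\mathbb Z$. For $0\le t<e$, the polynomials with support in $tg+h\mathbb Z$ are those of the form $U^tS(U^e)$. In particular, one can take $W_h=U^e$, and $P=U^sR(U^e)$ with $s\equiv n/g \pmod e$, so that $\gcd(s,e)=1$.*

*Proof.* (a) A polynomial with support in $h\mathbb Z$ has degree divisible by $h$. Subtract a multiple of a power of $W_h$ and use induction. The converse is clear.

(b) The substitutions $w\mapsto\omega w$ fix $W_h$, and send $z$ to the $h$ distinct roots of the equation $W_h(X)=W_h(z)$. So for a polynomial $G$ we have $\pi_{h,0}G\in\mathbb C[W_h]$, and every $\pi_{h,j}G$ is integral over $\mathbb C[W_h]$. If $g\mid j$, choose $k\ge0$ with $h\mid nk+j$. Then $\pi_{h,j}G=P^{-k}\pi_{h,0}(P^kG)$ is a rational function. Being integral over $\mathbb C[z]$, it is a polynomial.

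(c) Put $U=\pi_{h,g}(z^g)$. Then $g$ is admissible with $W_g=U$. By (a), a polynomial with support in $tg+h\mathbb Z$ lies in $\mathbb C[U]$. Since $U^i$ has support in $ig+h\mathbb Z$, only powers $i\equiv t\pmod e$ occur in it. $\square$

Call an admissible $h$ *closing* if $W_h(a)=W_h(b)$. By (a), this does not depend on the choice of $W_h$. Call $h$ *minimal* if it is closing and no proper divisor of it is closing. If $h$ is minimal and $h\nmid n$, then $e\ge2$ and
$$U(b)=\zeta U(a)\ne0,\qquad\zeta\text{ a primitive $e$-th root of unity}.\tag{10}$$
Indeed, $U^e(a)=U^e(b)$. For a proper divisor $e'$ of $e$ we can take $W_{ge'}=U^{e'}$, so minimality gives $U^{e'}(a)\ne U^{e'}(b)$.

Let $Z_0$ be the set of $k$ such that $k+d\mathbb N\subset Z$ for some $d\ge1$.

**Lemma 4.2.** *If $k\in Z_0$ and $i\ne0$ lies in the support of $Q$, then $nk+i$ is divisible by a minimal number.*

*Proof.* Let $G$ be a primitive of $P^kq$. Since $dG=w^{nk}dQ$, the number $nk+i$ is a non-zero element of the support of $G$. The polynomial $G'$ is orthogonal to all powers of $P^d$. By the Pakovich–Muzychuk theorem, $G$ is a constant plus a sum of polynomials in right factors $W$ of $P^d$ with $W(a)=W(b)$. The degrees of these factors are closing, and one of them divides $nk+i$. $\square$

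### 4.2. Lemma about minimal numbers

We use the theorems of Engstrom and Ritt in the following form (see [12, Section 2]). *Suppose that $A_1(W_1)=A_2(W_2)$ for non-constant polynomials. Then $W_i=\ell_i(B_i(V))$, where the $\ell_i$ are linear, $\deg V=\gcd(\deg W_1,\deg W_2)$, and, up to interchanging the indices,*
$$(B_1,B_2)=(z^{p_1},\,z^sR(z^{p_1}))\qquad\text{or}\qquad(B_1,B_2)=(T_{p_1},T_{p_2}).\tag{11}$$
*Here $p_i=\deg B_i$ are coprime.*

**Lemma 4.3.** *If $h_1\ne h_2$ are minimal and neither divides $n$, then $e(h_1)=e(h_2)=2$.*

*Proof.* Put $e_i=e(h_i)\ge2$ and take $W_{h_i}=U_i^{e_i}$. By Lemma 4.1(a), both are right factors of $P^{h_1h_2}$. So
$$U_i^{e_i}=\lambda_i\bigl(B_i(V)-c_i\bigr)$$
with $B_i$ as in (11) and constants $\lambda_i\ne0$, $c_i$. Neither $h_i$ divides the other, so $p_1,p_2\ge2$. As $\deg V$ is an admissible proper divisor of $h_1$, we have $V(a)\ne V(b)$. By (10),
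$$B_i(V(a))=B_i(V(b))\ne c_i.\tag{12}$$

Call a number $y$ *exceptional* if $V-y$ has no simple roots. There is at most one exceptional number, since each accounts for at least $\frac12\deg V$ zeros of $V'$. A non-exceptional root of $B_i-c_i$ has multiplicity divisible by $e_i$.

Suppose that $B_i=T_{p_i}$ with $p_1,p_2\ge3$. Then $B_i-c_i$ has at least two distinct roots, all of multiplicity at most two. Hence $e_i=2$. A Chebyshev pair with some $p_i=2$ is, up to linear functions and order, a pair of the first kind in (11). It remains to treat that kind.

Here $c_1=0$, since otherwise $z^{p_1}-c_1$ would have at least two simple roots. By (12), $V(b)=\omega V(a)$ with $\omega^{p_1}=1$, $\omega\ne1$. Since $B_2(\omega z)=\omega^sB_2(z)$ and $\gcd(s,p_1)=1$, it follows from (12) that $B_2(V(a))=0$ and $c_2\ne0$.

The polynomial $B_2-c_2$ has at most $1+(p_2-1)/e_2$ distinct roots. So $B_2^{-1}(c_2)$ contains at least $(p_2-1)(1-1/e_2)$ zeros of $B_2'$, counted with multiplicity. By rotational symmetry, the same holds for each of the $p_1$ distinct values $\omega'c_2$, where $\omega'$ runs over the $p_1$-th roots of unity. Therefore $p_1(1-1/e_2)\le1$, that is, $p_1=e_2=2$.

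Now $p_2$ is odd, so $B_2-c_2$ has a root of odd multiplicity. This root is exceptional, and it is non-zero because $B_2(0)=0$. Hence $0$ is not exceptional. As $0$ is a double root of $B_1-c_1=z^2$, we get $e_1=2$. $\square$

### 4.3. Description of the solutions

**Theorem 4.1.** *Suppose that $Z_0\ne\emptyset$ and $Z\ne\mathbb N$. Then $Z_0=\{k\in\mathbb N:k\equiv r \pmod e\}$ for some $e\ge2$ and $r$. Up to a constant, $Q$ is a sum of reducible polynomials and twisted polynomials of type $(e,r)$. If $e>2$, one twisted summand suffices.*

*Proof.* Subtract from $Q$ its coefficient of $w^0$. Then, for each minimal $h$ dividing $n$ in turn, subtract from the current polynomial its image under $\pi_{h,0}$. By Lemma 4.1, this image and $P$ are both polynomials in $W_h$, so the image is reducible.

The remaining polynomial $Q^*$ has the same moments as $Q$, so $Q^*\ne0$. Its support contains neither $0$ nor a multiple of a minimal divisor of $n$. Let $\mathcal H$ be the set of minimal numbers not dividing $n$. Lemma 4.2 gives:

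$(*)$ for every $k\in Z_0$ and every $i$ in the support of $Q^*$, some $h\in\mathcal H$ divides $nk+i$.

In particular $\mathcal H\neq\emptyset$. By Lemma 4.3, the number $e=e(h)\ge2$ is the same for all $h\in\mathcal H$, and $\mathcal H$ has one element if $e>2$. In any case $\mathcal H$ is finite, since its elements divide $ne$.

Fix $r\in Z_0$, and apply the same subtraction procedure to $Q^*$ with the operators $\pi_{h,-nr}$, $h\in\mathcal H$. By $(*)$ nothing remains. By Lemma 4.1(b), we obtain $Q^*=\sum_{h\in\mathcal H}Q_h$, where $Q_h$ is a polynomial with support in $-nr+h\mathbb Z$. By Lemma 4.1(c),
$$Q_h=U^tS(U^e),\qquad P=U^sR(U^e),\qquad tg\equiv-nr,\quad sg\equiv n\pmod h .$$
Thus $e\mid sr+t$, and by (10) the polynomial $Q_h$ is twisted of type $(e,r)$. This gives the required form of $Q$, and shows that $Z_0$ contains every $k\in\mathbb N$ congruent to $r$ modulo $e$.

Conversely, let $k\in Z_0$, and take $i$ in the support of $Q^*$. By $(*)$ there are $h,h'\in\mathcal H$ with $h\mid nk+i$ and $h'\mid nr+i$. So $\gcd(h,h')$ divides $n(k-r)$. For each prime $p\mid e$,
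$$\operatorname{ord}_ph=\operatorname{ord}_ph'=\operatorname{ord}_pn+\operatorname{ord}_pe .$$
Hence $e\mid k-r$. $\square$

## 5. The moment problem for a sparse set of powers

**Theorem 5.1.** *Let $P,q\in\mathbb C[z]$ with $P$ non-constant, let $Q'=q$, and let $a\ne b$. Exactly one of the following holds for the set $Z$ in (1).*

1. *$Z$ is thin.*
2. *$Z=\mathbb N$, and $Q$ is, up to a constant, a sum of reducible polynomials.*
3. *For some $e\ge2$ and $r$, the set $Z$ is the union of $\{k\in\mathbb N:k\equiv r\pmod e\}$ and a thin set. Up to a constant, $Q$ is a sum of reducible polynomials and twisted polynomials of type $(e,r)$. At least one twisted summand is present, and one suffices if $e>2$.*

*Proof.* By Theorem 3.2, the set $Z\setminus Z_0$ is thin. If $Z_0=\emptyset$, we are in case 1. If $Z=\mathbb N$, we are in case 2 by [13]. Otherwise Theorem 4.1 gives case 3. The cases exclude each other, since $Z$ has density $0$, $1$ and $1/e$ respectively. $\square$

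**Corollary 5.1.** *Let $A\subset\mathbb N$ be such that $A\setminus(r+e\mathbb Z)$ is not thin for any $e\ge2$ and $r$. If $m_k=0$ for all $k\in A$, then all moments vanish, and $Q$ is, up to a constant, a sum of reducible polynomials. This applies to $A=\{j^p:j\ge j_0\}$ for any $p\ge1$ and $j_0\ge0$.*

*Proof.* The hypothesis excludes cases 1 and 3. For the example, given $e$ and $r$, choose $j_1\in\{0,1\}$ with $j_1\not\equiv r\pmod e$. The numbers $j^p$ with $j\equiv j_1\pmod e$ avoid $r+e\mathbb Z$, and their counting function has order $N^{1/p}$. $\square$

The hypothesis on $A$ is sharp up to the difference between thin and finite sets. Suppose that $A\setminus(r+e\mathbb Z)$ is finite for some $e\ge2$. Take $P=z$, $a=1$, $b=\exp(2\pi\mathrm i/e)$ and $Q=z^tS(z^e)$, where $t\ge1$ and $e\mid r+t$. Vanishing on $A$ imposes only finitely many linear conditions on $S$, so it holds for some $S\ne0$. Yet $Z\ne\mathbb N$ by [13], since $P(a)\ne P(b)$.

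**Corollary 5.2.** *Suppose that the moments vanish on a set which is not thin, for instance on the values of a non-constant polynomial with non-negative integer coefficients. If $P(a)=P(b)\ne0$, then all moments vanish. If $P(a)^e\ne P(b)^e$ for all $e\ge1$, then $q=0$.*

*Proof.* Condition (2) implies $P(b)=\zeta^sP(a)$ with $\zeta^s\ne1$ a root of unity. So both hypotheses exclude case 3, and we are in case 2. Under the second hypothesis there are no reducible polynomials, so $Q$ is constant. $\square$

**Corollary 5.3.** *If $m_p=0$ for all large primes $p$, then $m_k=0$ for all odd $k$.*

*Proof.* The primes in any reduced residue class have a divergent sum of reciprocals, so they do not form a thin set. This leaves only case 2, or case 3 with $e=2$ and $r$ odd. $\square$
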